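# A short proof of the Brendle–Shelah theorem on ultrafilter characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle and Shelah proved that, over a model of GCH, all members of a given set of regular uncountable cardinals can simultaneously be made the character and π-character of a P-point. We replace the ccc construction at the core of their proof by a simpler one: add Cohen reals, then diagonalize one ideal at each of ω₁ steps. Each ideal is supplied by Zorn's lemma. The same construction extends the theorem to singular cardinals of uncountable cofinality, which answers a question in their paper.

## 1. Introduction

All ultrafilters are nonprincipal ultrafilters on ω. We write $X\subseteq^*Y$ if $X\setminus Y$ is finite. A *π-base* of an ultrafilter $\mathcal U$ is a family $\mathcal A$ of infinite subsets of ω such that every member of $\mathcal U$ almost contains a member of $\mathcal A$. The *π-character* $\pi\chi(\mathcal U)$ is the least size of a π-base. The *character* $\chi(\mathcal U)$ is the least size of a π-base contained in $\mathcal U$. Thus $\pi\chi(\mathcal U)\le\chi(\mathcal U)$.

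An ultrafilter is a *P-point* if any countably many of its members almost contain a common member. It is *Ramsey* if, for every partition of ω, it contains either a piece or a set meeting each piece at most once.

The main result of Brendle and Shelah is the following [1, Theorem 5], which includes their Theorem 4(a).

**Theorem A.** *Assume GCH, and let $R$ be a set of regular uncountable cardinals. In some cofinality-preserving forcing extension there is, for every $\lambda\in R$, a P-point $\mathcal U_\lambda$ with $\chi(\mathcal U_\lambda)=\pi\chi(\mathcal U_\lambda)=\lambda$.*

### Previous proofs

The proof in [1] builds trees of subsets of ω by ccc forcing and then chooses branches through them by Easton forcing. Most of the work is in the ccc part. This is an iteration of length $\mu\cdot\omega_1$, where $\mu\ge\sup R$. Its stages are distributed among the members of $R$, and all names for reals are enumerated. Each stage treats one real for one cardinal by thinning a tree of sets. At limit stages a specially designed poset adds a new tree below the earlier ones.

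Shelah [2] later recast the method using maximal systems of filters indexed by trees and Laver-type forcings, again followed by a product of trees. His aim was the harder one of also omitting cardinals from the character spectrum. Benhamou, Cummings, Goldberg, Hayut and Poveda [3] force a single ultrafilter with a base of prescribed order type, using a nonlinear iteration guided by a diamond sequence. For Theorem A itself, the simplest earlier proof I know is the original.

### What is new

We keep the choice of generic branches from [1] and replace the whole ccc construction. In the new construction (Lemma 1), one ordinary Mathias–Prikry real treats all current reals, all nodes and all $\lambda\in R$ at once. This removes the enumeration of names, the bound on the continuum needed for that enumeration, the distribution of stages, the tree-adding poset, the thinning, and the split into successor and limit cases. The lemma holds for an arbitrary partial order and uses no cardinal arithmetic.

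Sections 2–4 give the complete proof of Theorem A, using only textbook facts about forcing. Section 5, which is not needed for Theorem A, uses the simple form of the iteration to prove more.

**Theorem B.** *Assume GCH, and let $R$ be a set of cardinals of uncountable cofinality. In some cofinality-preserving forcing extension there is, for every $\lambda\in R$, a Ramsey ultrafilter $\mathcal U_\lambda$ with $\chi(\mathcal U_\lambda)=\pi\chi(\mathcal U_\lambda)=\lambda$.*

This contains Corollaries 6.1 and 6.2 of [1]. For singular cardinals, Brendle and Shelah obtained characters and π-characters separately and asked for both at once [1, §8, Question (7)]. Theorem B answers that question. I know of no earlier answer.

### Sources of the ideas

Our iteration follows the pattern of Kunen's construction of an ultrafilter of character ω₁ [6, exercises to Chapter VIII]. Diagonalizing a filter that is maximal subject to keeping given sets positive is a device used for independent families by Brendle and by Fischer and Shelah; see [4, 5]. Maximality plays a related role in Shelah's filter systems [2].

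## 2. Standard facts

We write $s\le t$ when $s$ is stronger than $t$, and $s\perp t$ when they are incompatible. The poset $\mathrm{Fn}(A,2,\kappa)$ consists of the partial functions from $A$ to $2$ of size less than κ, ordered by reverse inclusion. For (F2) and (F3), see [6, Chapter VIII, §§4–5].

**(F1) Mathias–Prikry forcing.** Let $I$ be a proper ideal on ω containing the finite sets. The poset $\mathbb M(I)$ consists of pairs $(a,Z)$, where the *stem* $a\subseteq\omega$ is finite and $Z\in I$. Put $(b,W)\le(a,Z)$ if $b\supseteq a$, $W\supseteq Z$ and $(b\setminus a)\cap Z=\emptyset$. Conditions with the same stem are compatible, so $\mathbb M(I)$ is ccc. The union $M$ of the stems in the generic filter satisfies, for every ground-model $X\subseteq\omega$,

$$M\cap X\text{ is finite}\iff X\in I.$$

Indeed, if $X\in I$ we can enlarge $Z$ to contain $X$. Otherwise we can add arbitrarily large points of $X\setminus Z$ to the stem.

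**(F2) Iterations.** A finite support iteration of ccc posets is ccc. If its length has uncountable cofinality, every real of the extension appears at an earlier stage.

**(F3) Easton products.** Assume GCH. An Easton product of posets $\mathrm{Fn}(A_\kappa,2,\kappa)$, over a set of regular uncountable cardinals κ, is σ-closed and preserves cofinalities. The factor $\mathrm{Fn}(\kappa,2,\kappa)$ may be replaced by its dense subset $2^{<\kappa}$.

**(F4) Easton's lemma.** Let $\mathbb P$ be ccc, let $\mathbb E$ be σ-closed, and let $G\times H$ be generic for $\mathbb P\times\mathbb E$ over $V$. Then $\mathbb P$ is ccc in $V[H]$, and every real of $V[G][H]$ lies in $V[G]$.

To recall the proof, a descending ω₁-sequence in $\mathbb E$ deciding the terms of a name for an uncountable antichain would produce such an antichain in $V$. So $\mathbb P$ stays ccc. A nice $\mathbb P$-name in $V[H]$ for a real is therefore a countable subset of $V$, and hence belongs to $V$.

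## 3. The ccc construction

**Lemma 1.** *For every nonempty partial order $T$ there is a ccc poset $\mathbb P$ that adds infinite sets $B(\alpha,t)\subseteq\omega$, for $\alpha<\omega_1$ and $t\in T$, with the following properties.*

(a) *If $\beta\ge\alpha$ and $s\le t$, then $B(\beta,s)\subseteq^*B(\alpha,t)$.*

(b) *If $s\perp t$, then $B(\alpha,s)\cap B(\alpha,t)$ is finite.*

(c) *For every $X\subseteq\omega$ in the extension, the following set is dense in $T$:*

$$\{t:\text{ for some }\alpha,\ B(\alpha,t)\subseteq^*X\ \text{ or }\ B(\alpha,t)\subseteq^*\omega\setminus X\}.$$

*Proof.* First add Cohen reals $C_t\subseteq\omega$ for $t\in T$, by forcing with $\mathrm{Fn}(T\times\omega,2,\omega)$. Call the resulting model $V_0$. In $V_0$ or any extension of it, call an ideal on ω *good* if it contains no $C_t$, but contains all finite sets and all the sets

$$C_s\setminus C_t\quad(s\le t),\qquad\qquad C_s\cap C_t\quad(s\perp t).\tag{1}$$

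The ideal generated by the finite sets and the sets (1) is good. To see this, let $K\subseteq T$ be finite and let $u\in K$. By Cohen genericity, infinitely many $n$ satisfy

$$n\in C_t\iff u\le t\qquad\text{for all }t\in K.$$

These $n$ lie in $C_u$ and in none of the sets (1) with $s,t\in K$.

Now perform a finite support iteration of length ω₁ over $V_0$, with intermediate models $V_\alpha$, according to this rule:

> In $V_\alpha$, choose $I_\alpha$ maximal among the good ideals that contain $\omega\setminus M_\beta$ for all $\beta<\alpha$. Force with $\mathbb M(I_\alpha)$, and call the generic set $M_\alpha$.

The union of a chain of good ideals is good. So Zorn's lemma provides $I_\alpha$ as soon as there is one candidate. We have just found one for $\alpha=0$. For $\alpha>0$, the sequence $\langle M_\beta:\beta<\alpha\rangle$ is $\subseteq^*$-decreasing by (F1). Hence

$$\{Z\subseteq\omega: Z\cap M_\beta\text{ is finite for some }\beta<\alpha\}$$

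is an ideal. It contains each $\omega\setminus M_\beta$, and it is good by (F1).

Let $\mathbb P$ be the Cohen forcing followed by this iteration, and put

$$B(\alpha,t)=M_\alpha\cap C_t.$$

The $M_\alpha$ are $\subseteq^*$-decreasing. By (F1), each has infinite intersection with every $C_t$ and finite intersection with every set in (1). So the sets $B(\alpha,t)$ are infinite and satisfy (a) and (b).

For (c), fix $X$ and $t$. By (F2), $X\in V_\alpha$ for some $\alpha<\omega_1$. Since $C_t\notin I_\alpha$, we may assume that $Y=C_t\cap X\notin I_\alpha$, after replacing $X$ by its complement if necessary. By maximality, the ideal generated by $I_\alpha$ and $Y$ contains some $C_s$. That is, $C_s\setminus Y\in I_\alpha$. By (F1),

$$B(\alpha,s)\subseteq^*B(\alpha,t)\cap X.$$

By (b), there is $r\le s,t$. By (a), $B(\alpha,r)\subseteq^*X$. ∎

## 4. Proof of Theorem A

We may assume $R\ne\emptyset$. In $V$, let $T_\lambda=2^{<\lambda}$ for $\lambda\in R$, and let $\mathbb E$ be the Easton product of these posets. Let $T$ be their disjoint union, with elements of different $T_\lambda$ incomparable. Take $\mathbb P$ from Lemma 1 for $T$, and let $G\times H$ be generic for $\mathbb P\times\mathbb E$.

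By (F3) and (F4), $V[G][H]$ has the same cofinalities as $V$ and the same reals as $V[G]$. Fix $\lambda\in R$. The filter $H$ gives a branch $f:\lambda\to2$ that is $T_\lambda$-generic over $V[G]$. Define

$$\mathcal U_\lambda=\{X\subseteq\omega: B(\alpha,f{\restriction}\gamma)\subseteq^*X\text{ for some }\alpha<\omega_1,\ \gamma<\lambda\}.$$

Both ω₁ and λ have uncountable cofinality. So by (a), any countably many of the sets $B(\alpha,f{\restriction}\gamma)$ almost contain another such set. By (c) and genericity, $\mathcal U_\lambda$ contains $X$ or $\omega\setminus X$ for every $X\subseteq\omega$. Thus $\mathcal U_\lambda$ is a P-point, and $\chi(\mathcal U_\lambda)\le\lambda$.

For the lower bound, let $X\subseteq\omega$ be infinite. Every node of $T_\lambda$ has two incompatible extensions. So by (b), the set $\{t\in T_\lambda:X\not\subseteq^*B(0,t)\}$ is dense. It belongs to $V[G]$, so there is $\gamma_X<\lambda$ with $X\not\subseteq^*B(0,f{\restriction}\gamma_X)$.

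Given fewer than λ infinite sets $X$, use the regularity of λ to choose $\gamma<\lambda$ above all their $\gamma_X$. By (a), the member $B(0,f{\restriction}\gamma)$ of $\mathcal U_\lambda$ almost contains none of them. Therefore

$$\lambda\le\pi\chi(\mathcal U_\lambda)\le\chi(\mathcal U_\lambda)\le\lambda.\qquad∎$$

**Remark.** The proof of Lemma 1 works verbatim with ω₁ replaced by a regular $\theta>\sup R$. Then any fewer than λ members of $\mathcal U_\lambda$ almost contain a common member, while the λ sets $B(0,f{\restriction}\gamma)$ have no infinite pseudointersection. In the notation of [1], this says $\mathfrak p(\mathcal U_\lambda)=\pi\mathfrak p(\mathcal U_\lambda)=\lambda$. So we also obtain the dual result [1, Theorem 7].

## 5. Proof of Theorem B

We make two changes to the forcing. The first makes the ultrafilters Ramsey, and the second accommodates singular cardinals.

### The forcing

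First, replace $\mathbb M(I)$ by the following version of Laver forcing relative to a filter (compare [7]). Conditions are pairs $(a,h)$, where the stem $a\subseteq\omega$ is finite and $h:\omega\to I$. Put $(b,k)\le(a,h)$ if

- $a$ is an initial segment of $b$;
- $h(m)\subseteq k(m)$ for all $m$;
- $n\notin h(m)$ whenever $m<n$, $m\in b$ and $n\in b\setminus a$.

Conditions with the same stem are again compatible. Any condition can be strengthened by enlarging its second coordinate pointwise. So for every ground-model $h:\omega\to I$ there is $N$ such that the generic set $M$ satisfies

$$n\notin h(m)\quad\text{for all }m<n\text{ in }M\setminus N.\tag{2}$$

Taking $h$ constant shows that $M\cap X$ is finite for $X\in I$. If $X\notin I$, we can append to $a$ an arbitrarily large point of $X\setminus\bigcup_{m\in a}h(m)$. Thus the conclusion of (F1) holds, and the proof of Lemma 1 is unchanged.

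Second, for singular $\lambda\in R$ put $T_\lambda=\mathrm{Fn}(\lambda,2,\omega_1)$, computed in $V$. By GCH, $|T_\lambda|=\lambda^\omega=\lambda$. This poset is also used in [1, Corollary 6.1] for characters. For regular λ keep $T_\lambda=2^{<\lambda}$.

Let $\mathbb E$ be the Easton product of the regular $T_\lambda$, multiplied by the countable support product of the singular $T_\lambda$. The second factor has the form $\mathrm{Fn}(A,2,\omega_1)$. It can be absorbed into the coordinate ω₁ of the Easton product, so (F3) still applies. Define $T$, $\mathbb P$, $G$ and $H$ as before, and let $H_\lambda\subseteq T_\lambda$ be the induced generic filter. Again $V[G][H]$ has the cofinalities of $V$ and the reals of $V[G]$.

We need the usual covering property of this extension:

**(F5)** For regular $\kappa\ge\omega$, every subset of $V$ of size at most κ in $V[G][H]$ is contained in a set in $V$ of size κ.

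Since $\mathbb P$ is ccc over $V[H]$, it suffices to check this for $V[H]$. For $\kappa=\omega$ it follows from σ-closure. For $\kappa>\omega$ it follows from the standard factorization of an Easton product as a $\kappa^+$-closed forcing followed by a $\kappa^+$-cc forcing [6, Chapter VIII, §4].

### The ultrafilters

Put

$$\mathcal U_\lambda=\{X\subseteq\omega:B(\alpha,t)\subseteq^*X\text{ for some }\alpha<\omega_1,\ t\in H_\lambda\}.$$

Every countable subset of $H_\lambda$ has a lower bound in $H_\lambda$. For regular λ this is clear. For singular λ, use (F5) to cover the union of the domains by a countable subset of λ in $V$, and restrict the generic function to that set. As in Section 4, (a) and (c) now show that $\mathcal U_\lambda$ is a P-point with $\chi(\mathcal U_\lambda)\le\lambda$.

To see that $\mathcal U_\lambda$ is Ramsey, take a partition of ω with no piece in $\mathcal U_\lambda$. Since $\mathcal U_\lambda$ is a P-point, some $Y\in\mathcal U_\lambda$ has finite intersection with each piece. Let $h(m)$ be the intersection of $Y$ with the piece containing $m$. The function $h$ is coded by a real, so it belongs to some $V_\alpha$. By (2), for some $N$ the set $(Y\cap M_\alpha)\setminus N\in\mathcal U_\lambda$ meets each piece at most once.

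For regular λ, the argument of Section 4 gives $\pi\chi(\mathcal U_\lambda)\ge\lambda$. It remains to prove this for singular λ.

### The π-character at a singular cardinal

Fix a singular $\lambda\in R$. Recall that $V_0$ is the Cohen extension of $V$ with which $\mathbb P$ begins. The next lemma is an isomorphism-of-names argument of the standard kind.

**Lemma 2.** *Let $\kappa<\lambda$ be an infinite cardinal, and let $\langle g_\zeta:\zeta<\kappa\rangle\in V_0$ be a sequence of functions from λ to $2$. Then the conditions contained in no $g_\zeta$ are dense in $T_\lambda$.*

*Proof.* Fix $t\in T_\lambda$ and a Cohen name for the sequence. In $V$, choose for each $\delta\in\lambda\setminus\operatorname{dom}t$ a nice name $\dot x_\delta$ for $\{\zeta<\kappa:g_\zeta(\delta)=1\}$. The set $S_\delta$ of Cohen coordinates occurring in $\dot x_\delta$ has size at most κ.

We have $\kappa^{++}<\lambda$. By GCH and the Δ-system lemma, there are $\kappa^{++}$ indices δ whose sets $S_\delta$ form a Δ-system, say with root $S$. Up to renaming the coordinates outside $S$, there are at most $2^\kappa=\kappa^+$ possibilities for $\dot x_\delta$. So we can choose, in $V$, distinct indices $\delta_n$ $(n<\omega)$ from this Δ-system and bijections $\pi_n:S_{\delta_0}\to S_{\delta_n}$ that fix $S$ pointwise and carry $\dot x_{\delta_0}$ to $\dot x_{\delta_n}$.

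Suppose $g_\zeta(\delta_0)=1$. Then $(\check\zeta,p)\in\dot x_{\delta_0}$ for some $p$ in the Cohen generic filter. Each copy $\pi_n(p)$ forces $g_\zeta(\delta_n)=1$. These copies agree with $p$ on $S$ and have pairwise disjoint domains outside $S$. Every extension of $p$ is finite, so it is compatible with all but finitely many of them. By genericity, $g_\zeta(\delta_n)=1$ for some $n\ge1$.

It follows that the condition $t\cup\{(\delta_0,1)\}\cup\{(\delta_n,0):n\ge1\}\in T_\lambda$ is contained in no $g_\zeta$. ∎

Let $\mathbb Q\in V_0$ be the iteration of length ω₁ that follows the Cohen forcing. By the usual induction on finite support iterations, the conditions whose stems are all canonical names for finite sets are dense in $\mathbb Q$. Two such conditions with the same support and the same stems are compatible. Hence $\mathbb Q$ has a dense subset $\bigcup_{i<\omega_1}K_i$, where each $K_i$ consists of pairwise compatible conditions.

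Now let $\mathcal A\in V[G][H]$ be a family of fewer than λ infinite subsets of ω. Choose a regular uncountable κ with $|\mathcal A|\le\kappa<\lambda$. Every member of $\mathcal A$ is the value of a $\mathbb P$-name in $V$ for an infinite subset of ω. Apply (F5) to a choice of such names. This gives, in $V_0$, a sequence $\langle\dot X_\xi:\xi<\kappa\rangle$ of $\mathbb Q$-names for infinite sets whose values include all members of $\mathcal A$. In $V_0$, define

$$L_{\xi,i}=\{t\in T_\lambda:\text{ some }q\in K_i\text{ forces }\dot X_\xi\subseteq^*\dot B(0,t)\}.$$

If $s,t\in L_{\xi,i}$, a common extension of the two witnesses forces $\dot B(0,s)\cap\dot B(0,t)$ to be infinite. By (b), $s$ and $t$ are compatible. Thus $\bigcup L_{\xi,i}$ is a partial function. Extend it by zeros to $g_{\xi,i}:\lambda\to2$.

There are at most κ functions $g_{\xi,i}$. By Lemma 2 and genericity, some $t\in H_\lambda$ is contained in none of them. Then $t$ belongs to no $L_{\xi,i}$. Since $\bigcup_iK_i$ is dense, no condition of $\mathbb Q$ forces $\dot X_\xi\subseteq^*\dot B(0,t)$ for any ξ. Hence $B(0,t)\in\mathcal U_\lambda$ almost contains no member of $\mathcal A$.

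So $\pi\chi(\mathcal U_\lambda)\ge\lambda$, which completes the proof of Theorem B. ∎
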